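\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hk}{{\mathcal H}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}

\title[Alternating projections on low rank Hankel matrices]{Alternating projections on low rank Hankel matrices: global linear convergence to a nearly optimal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cadzow's algorithm produces a sequence $(B_j)_{j=0}^\infty$ by passing alternately to a closest matrix of rank at most $k$ and to the closest Hankel matrix. We prove that, from every starting point, the sequence converges linearly to a Hankel matrix $B_\infty$ of rank at most $k$. The limit satisfies $\|B_0-B_\infty\|\le K\sigma_{k+1}$ and lies within $K\sigma_{k+1}^2/\sigma_k$ of every optimal approximation, where the $\sigma_i$ are the singular values of $B_0$. For matrices of bounded aspect ratio, the rate and the constant $K$ depend on $k$ but neither on the data nor on the size of the matrices. The reason is that the two sets meet at a uniformly positive angle everywhere, singular points included. We also show that this angle can be exponentially small in $k$, and we give an application to the denoising of exponential sums with no separation of the frequencies.
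\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k<m\le n$, and regard the complex $m\times n$ matrices as a real Hilbert space with the Frobenius norm $\|\cdot\|_F$. Let $\Hk$ be the subspace of Hankel matrices, let $\Rk_k$ be the set of matrices of rank at most $k$, and put $\Hk_k=\Hk\cap\Rk_k$. Given $B\in\Hk$, one would like to find a closest point $B_{opt}$ in $\Hk_k$. This non-convex problem is basic in frequency estimation, system identification and time series analysis \cite{GU}. Each of the two sets is easy to project onto. A closest point in $\Rk_k$ is obtained by truncating a singular value decomposition, and the projection $\pi_\Hk$ onto $\Hk$ takes averages along the antidiagonals. Cadzow's algorithm \cite{Cadzow} therefore sets $B_0=B$ and
\begin{equation}\label{iter}
X_j=\text{a closest point to $B_j$ in $\Rk_k$},\qquad B_{j+1}=\pi_\Hk(X_j).
\end{equation}
We ask how fast this sequence converges, and how good a substitute its limit is for $B_{opt}$.

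Lewis and Malick \cite{LM} proved local linear convergence of alternating projections between transversal manifolds. The dimensions of $\Hk$ and $\Rk_k$ are usually too small for transversality, and this led Andersson and Carlsson \cite{AC} to the weaker notion of a \emph{non-tangential} point. Near such a point the two sets and their intersection are manifolds, and the sets meet at a positive angle. In the present setting their theorem reads as follows.

\begin{theorem}[\cite{AC}]\label{tAC}
Let $A\in\Hk_k$ be non-tangential and let $\epsilon>0$. There is an $s>0$ such that, if $\|B-A\|_F<s$, the sequence \eqref{iter} converges linearly to some $B_\infty\in\Hk_k$ with
$\|B_\infty-B_{opt}\|_F\le\epsilon\|B-B_{opt}\|_F$.
\end{theorem}

The hypothesis holds outside a thin subset of $\Hk_k$, see \cite{ACI}. However, the radius $s$ and the rate depend in an unknown way on $A$ and on the size of the matrices. Three matters are left open in \cite[Sections 2 and 7]{AC}: the behavior from an arbitrary starting point, the behavior near the exceptional points, and the relation between $s$ and $\epsilon$.

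Later work has established convergence in greater generality. For $k=1$ it was proved directly by Knirsch, Petz and Plonka \cite{KPP}. The results of Noll and Rondepierre \cite{NR} on subanalytic sets, which Noll \cite{Noll} extended and applied to Cadzow's algorithm, give convergence without a positive angle, at a speed $O(j^{-\gamma})$ with an unspecified $\gamma>0$. Convergence as such is thus not what is new below. Linear rates, on the other hand, have to our knowledge only been obtained locally and under a hypothesis on the intersection, see \cite{CHH,DIL,NR,ZC}. We know of no global estimate for the quality of the limit.

Two examples show that such an estimate cannot follow from general principles. We write $\|\cdot\|$ for the operator norm and $\sigma_1\ge\sigma_2\ge\dots$ for singular values. The symbol $\dist$ between matrices always refers to the Frobenius norm.

\begin{ex}
Replace $\Hk$ by the space of $2\times2$ Hankel matrices whose last entry is zero. The matrix $\left(\begin{smallmatrix}1&t\\t&0\end{smallmatrix}\right)$ has $\sigma_2\le |t|^2$, but its distance to the singular matrices in this space is $\sqrt2|t|$.
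\end{ex}

\begin{ex}\label{thin}
Let $k=1$, $m=2$ and $n=3d$, and let $B$ be generated by the sequence $f_j=j$. Subtracting the rows shows that $\sigma_2(B)\le\sqrt n$. The first row $g$ of a matrix in $\Hk_1$ satisfies $g_{j+d}^2-g_jg_{j+2d}=0$ for $0\le j<d$, whereas the same expression for $f$ equals $d^2$. Hence $\dist(B,\Hk_1)\ge cn^{3/2}$ for some $c>0$.
\end{ex}

In view of Example \ref{thin}, we fix $\lambda\ge1$ and assume throughout that
$$1\le k<m\le n\le\lambda m.$$
The square matrices studied in \cite{AC} correspond to $\lambda=1$. No further assumption turns out to be needed.

\begin{theorem}\label{tintro}
There is a constant $K$, depending only on $k$ and $\lambda$, such that for every $B\in\Hk\setminus\Rk_k$, every sequence \eqref{iter} converges with linear rate $1-1/K$ to some $B_\infty\in\Hk_k$, and
$$\|B-B_\infty\|\le K\sigma_{k+1}(B),\qquad
\|B_\infty-B_{opt}\|_F\le K\,\frac{\sigma_{k+1}(B)}{\sigma_k(B)}\,\|B-B_{opt}\|_F.$$
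\end{theorem}

Section \ref{ap} contains the complete statement, in which $K=e^{O(k^2)}$. It goes beyond Theorem \ref{tAC} in three respects. First, it is global, and it applies when the limit has rank below $k$ or has colliding frequencies. Second, the number of iterations needed for a given relative accuracy is bounded independently of the data and of the number of samples. Third, one may take $\epsilon=K\sigma_{k+1}/\sigma_k$, which agrees with the roughly linear relation between $\epsilon$ and $s$ seen in the experiments of \cite{AC}.

The first inequality is a finite counterpart of the theorem of Adamjan, Arov and Krein (AAK) on infinite Hankel matrices \cite{AAK}. That theorem does not carry over directly to finite matrices, where the known cases concern the ranks $1$ and $n-1$; see the discussion in \cite{KPP}. Theorem \ref{tintro} says that it survives up to a constant factor, with no increase of the rank, and that Cadzow's algorithm finds the approximant.

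The proof has two main steps. In Section \ref{split} we show that a finite Hankel matrix can be modeled, up to an error of order $\sigma_{k+1}$, by two infinite ones placed at opposite corners. In Section \ref{nt} we show how to remove the large singular values of an infinite Hankel matrix while hardly affecting its action on the remaining singular vectors. Together these give a uniform lower bound for the angle between $\Hk$ and $\Rk_k$.

\section{Case study; denoising sums of exponentials}\label{case}

Put $N=m+n-1$, and for $f\in\C^N$ let $H(f)=(f_{i+j})$, where $0\le i<m$ and $0\le j<n$. If
\begin{equation}\label{expsum}
g_j=\sum_{l=1}^kc_l\alpha_l^{\,j},\qquad c_l,\alpha_l\in\C,
\end{equation}
then $H(g)\in\Hk_k$. The same holds for limits of such sequences, in which nodes $\alpha_l$ merge and polynomial factors appear. Given noisy samples $f$ of $g$, one runs \eqref{iter} from $B=H(f)$ and takes the sequence $f_\infty$ with $B_\infty=H(f_\infty)$ as the denoised signal. The natural measure of error is
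$$\|f\|_w^2=\frac{\|H(f)\|_F^2}{mn},$$
which is a weighted mean of the numbers $|f_j|^2$.

Suppose that the noise level is fixed and $N$ grows. Then the data do not approach $\Hk_k$, so a local theorem gives no information. Our results give the following, which is proved in Section \ref{examples}.

\begin{proposition}\label{denoise}
Let $H(g)\in\Hk_k$ and $f=g+\eta\xi$, where $\eta>0$ and the $\xi_j$ are independent standard complex Gaussian variables. Then
$$\mathbb E\,\|f_\infty-g\|_w^2\le K\eta^2\,\frac{\log N}{N},$$
where $K$ depends only on $k$ and $\lambda$.
\end{proposition}

The nodes in \eqref{expsum} may lie anywhere in the plane and arbitrarily close to each other, and nothing is assumed about the amplitudes or the size of $\eta$.

\section{Preliminaries}\label{prel}

The letter $C$ denotes constants, at least $2$, that depend only on $\lambda$ and may change between occurrences. In particular, powers of $k$ are absorbed in $C^k$. The scalar product of two matrices is $\langle Y,E\rangle=\re\operatorname{tr}(YE^*)$. If $\rank Y\le r$, then
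\begin{equation}\label{rk}
\|Y\|_F\le\sqrt r\,\|Y\|,\qquad|\langle Y,E\rangle|\le\sqrt r\,\|Y\|_F\|E\|.
\end{equation}
If $X$ is any closest point to $B$ in $\Rk_k$ and $E=B-X$, the Eckart--Young theorem gives
\begin{equation}\label{EY}
X^*E=0,\qquad EX^*=0,\qquad\|E\|=\sigma_{k+1}(B).
\end{equation}

Let $\|\cdot\|_p$ be the norm of $L^p$ on the unit circle $\T$ with normalized measure, and let $H^2$ and $H^\infty$ be the Hardy spaces. We write $P_+$ for the orthogonal projection of $L^2$ onto $H^2$, and $P_-=I-P_+$. The space $\Pol_d$ of polynomials of degree less than $d$, with the norm $\|\cdot\|_2$, is identified with $\C^d$. A matrix $B$ is identified with the bilinear form $B(u,v)=u^TBv$ on $\Pol_m\times\Pol_n$. It is Hankel precisely when $B(u,v)=L(uv)$ for a linear functional $L$ on $\Pol_N$.

For $F\in L^1$, let $\oint F$ denote the Fourier coefficient of $z^{-1}$. A \emph{Hankel form} with \emph{symbol} $\phi\in L^\infty$ is the symmetric bilinear form
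$$\Gamma(f,g)=\oint\phi fg,\qquad f,g\in H^2.$$
Its norm, rank, kernel and singular values are those of the operator $f\mapsto P_-(\phi f)$. Note that $\|\Gamma(f,\cdot)\|=\|P_-(\phi f)\|_2$. We use four classical theorems, all of which can be found in \cite{Peller}.
\begin{itemize}
\item (Nehari) A Hankel form $\Gamma$ has a symbol with $\|\phi\|_\infty=\|\Gamma\|$.
\item (AAK \cite{AAK}) For each $r\ge0$ there is a Hankel form $\Gamma_0$ of rank at most $r$ with $\|\Gamma-\Gamma_0\|=\sigma_{r+1}(\Gamma)$.
\item (Beurling) A non-zero closed subspace of $H^2$ that is invariant under multiplication by $z$ equals $\theta H^2$ for an inner function $\theta$.
\item (Sarason \cite{Sarason}) A bounded operator on $H^2/\theta H^2$ that commutes with multiplication by $z$ is multiplication by some $b\in H^\infty$, with $\|b\|_\infty$ equal to the norm of the operator.
\end{itemize}

We also need two lemmas on polynomials. The first is the known fact that a finite Toeplitz matrix has a bounded symbol of comparable norm, see \cite{BT}. We include a short proof.

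\begin{lemma}\label{weak}
If a functional $L$ on $\Pol_{2\mu-1}$ satisfies $|L(uv)|\le\sigma\|u\|_2\|v\|_2$ for $u,v\in\Pol_\mu$, then $|L(q)|\le6\sigma\|q\|_1$ for all $q\in\Pol_{2\mu-1}$.
\end{lemma}

\begin{proof}
Let $t$ be a real trigonometric polynomial of degree less than $\mu$, and let $F_\mu(e^{ix})=\sin^2(\mu x/2)/(\mu\sin^2(x/2))$ be the Fej\'er kernel. We have $t=t*(2F_{2\mu}-F_\mu)$ and $0\le F_{2\mu}\le2F_\mu$. Thus $w=3|t|*F_\mu$ has degree less than $\mu$ and satisfies $w\ge|t|$. By the Fej\'er--Riesz theorem, $w\pm t=|u_\pm|^2$ with $u_\pm\in\Pol_\mu$. Since also $z^{\mu-1}\overline{u_\pm}\in\Pol_\mu$,
$$|L(z^{\mu-1}t)|\le\tfrac12\sigma\big(\|u_+\|_2^2+\|u_-\|_2^2\big)=3\sigma\|t\|_1.$$
Apply this to the real and imaginary parts of $z^{1-\mu}q$.
\end{proof}

The second lemma is a finite version of the existence of definitizing polynomials, due to Iohvidov and Krein \cite{IK}. Our proof uses the Borsuk--Ulam theorem, a device familiar from meromorphic approximation, cf.\ \cite{BS}.

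\begin{lemma}\label{defin}
Let $\Lambda$ be a real linear functional on the real trigonometric polynomials of degree less than $\nu$, and let $\kappa<\nu$. Suppose that $\Lambda(|u|^2)\le0$ for all $u$ in the kernel of a linear map $R:\Pol_\nu\to\C^\kappa$. Then there is a non-zero $p\in\Pol_{\kappa+1}$ such that $\Lambda(|pu|^2)\le0$ for all $u\in\Pol_{\nu-\kappa}$.
\end{lemma}

\begin{proof}
Suppose not. Then the unit sphere of $\Pol_{\kappa+1}$ is covered by finitely many open sets $\{p:\Lambda(|pu_i|^2)>0\}$ with $u_i\in\Pol_{\nu-\kappa}$. These sets are symmetric, so there is a subordinate partition of unity with $\chi_i(-p)=\chi_i(p)$. Put $w_p=\epsilon+\sum_i\chi_i(p)|u_i|^2$. By compactness we can fix $\epsilon>0$ so that $\Lambda(|p|^2w_p)>0$ on the whole sphere.

Let $g_p\in\Pol_{\nu-\kappa}$ be the outer Fej\'er--Riesz factor of $w_p$ with $g_p(0)>0$. It is even in $p$. It is also continuous in $p$, by the integral formula for outer functions and the bound $w_p\ge\epsilon$. Thus $p\mapsto R(pg_p)$ is an odd continuous map from a sphere of dimension $2\kappa+1$ into $\C^\kappa$. By the Borsuk--Ulam theorem it vanishes at some $p$. For this $p$ we get $\Lambda(|p|^2w_p)=\Lambda(|pg_p|^2)\le0$, a contradiction.
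\end{proof}

\section{Finite versus infinite Hankel matrices}\label{split}

In this section $B(u,v)=L(uv)$ is a Hankel matrix with $\sigma=\sigma_{k+1}(B)>0$. The larger singular values of $B$ are arbitrary and must not enter any estimate. We first show that the entries of $B$ nearly satisfy a recurrence with $O(k)$ terms, spread over a range of length comparable to $m$.

\begin{lemma}\label{annih}
There are positive integers $s\le Ck$ and $\ell$ with $m/2\le s\ell\le m$, and a polynomial $Q$ of degree $s$ with simple non-zero roots, such that
\begin{equation}\label{ann}
|L(Q(z^\ell)q)|\le Ck\,\sigma\|Q\|_\infty\|q\|_1,\qquad q\in\Pol_{N-s\ell}.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to find a non-zero $Q\in\Pol_{s+1}$ satisfying \eqref{ann}. Indeed, since $\sigma>0$, a small perturbation gives the required degree and roots at the cost of doubling $C$. Put $J=\lceil\lambda\rceil$ and $\kappa=J^2k+1$.

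If $m<8\kappa$, take $\ell=1$ and $s=m-1$, and let $Q\in\Pol_m$ be a unit vector with $\|B(Q,\cdot)\|\le\sigma$. For $q\in\Pol_n$ we have $|L(Qq)|\le\sigma\|q\|_2\le\sigma\sqrt n\|q\|_1$. This gives \eqref{ann}, because $n\le Ck$ and $\|Q\|_\infty\ge1$.

If $m\ge8\kappa$, take $s=8\kappa$ and $\ell=\lfloor m/s\rfloor$. Let $\nu=\lceil(m+n)/2\rceil$, so that $m\le\nu\le n$ and $2\nu-1$ is $N$ or $N+1$. In the latter case extend $L$ arbitrarily to $\Pol_{2\nu-1}$. Apart from its last row, the matrix $(L(z^{i+j}))_{0\le i,j<\nu}$ can be cut into at most $J\times J$ blocks, each with at most $m$ consecutive rows and columns. Every block is a submatrix of $B$, and so lies within $\sigma$ of a matrix of rank at most $k$ in operator norm. The whole matrix therefore lies within $J\sigma$ of a matrix of rank at most $\kappa$. It follows that
$$|L(z^{\nu-1}|u|^2)|\le J\sigma\|u\|_2^2$$
on a subspace of $\Pol_\nu$ of codimension at most $\kappa$. Lemma \ref{defin} thus applies to each of the functionals
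$$\Lambda_\omega(t)=\re\big(\omega L(z^{\nu-1}t)\big)-J\sigma\int_\T t,\qquad\omega\in\{1,i,-1,-i\},$$
and gives four polynomials $p_\omega$ of degree at most $\kappa$.

Let $a(z)=\prod(z-\zeta^\ell)$, where $\zeta$ runs through the roots of $\prod_\omega p_\omega$ with multiplicity. Then $a(z^\ell)/p_\omega$ is a polynomial of degree at most $3\kappa\ell+\kappa(\ell-1)$. With $\mu=\nu-4\kappa\ell\ge m/2$, this means that $a(z^\ell)\Pol_\mu\subset p_\omega\Pol_{\nu-\kappa}$ for each $\omega$. Hence the Hermitian and skew-Hermitian parts of the sesquilinear form
$$(u,v)\mapsto L\big(z^{\nu-1}|a(z^\ell)|^2u\bar v\big),\qquad u,v\in\Pol_\mu,$$
both have norm at most $J\sigma\|a\|_\infty^2$. Let $Q\in\Pol_{s+1}$ be the polynomial that equals $z^{4\kappa}|a|^2$ on $\T$. Replacing $z^{\mu-1}\bar v$ by $v$, we obtain
$$|L(Q(z^\ell)uv)|\le2J\sigma\|Q\|_\infty\|u\|_2\|v\|_2,\qquad u,v\in\Pol_\mu.$$
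Since $2\mu-1\ge N-s\ell$, Lemma \ref{weak} gives \eqref{ann}.
\end{proof}

Given $\rho\ge1$, $u\in\Pol_m$ and $v\in\Pol_n$, we set
$$U_1u=u(\rho z),\quad U_2u=z^{m-1}u(\rho/z),\quad V_1v=v(\rho z),\quad V_2v=z^{n-1}v(\rho/z).$$
These four maps into $H^2$ have norm at most $\rho^n$. Two Hankel forms $\Gamma_1,\Gamma_2$ define an $m\times n$ matrix by
$$[\Gamma_1,\Gamma_2]_\rho(u,v)=\Gamma_1(U_1u,V_1v)+\Gamma_2(U_2u,V_2v).$$
This matrix is Hankel, because $U_iu\cdot V_iv$ is a linear function of $uv$. Its rank is at most $\rank\Gamma_1+\rank\Gamma_2$, and its norm is at most $\rho^{2n}(\|\Gamma_1\|+\|\Gamma_2\|)$. The next result says that $B$ is close to such a matrix, and that there is little cancellation between the two terms.

\begin{proposition}\label{corners}
There are $\rho\ge1$ with $\rho^n\le C^k$, and Hankel forms $\Gamma_1,\Gamma_2$ with $\rank\Gamma_1+\rank\Gamma_2\le k$, such that
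\begin{itemize}
\item[($i$)] $\|B-[\Gamma_1,\Gamma_2]_\rho\|\le C^k\sigma$,
\item[($ii$)] for $i=1,2$, $u\in\Pol_m$ and $v\in\Pol_n$,
\begin{align*}
\|\Gamma_i(U_iu,\cdot)\|&\le C^k\big(\|B(u,\cdot)\|+\sigma\|u\|_2\big),\\
\|\Gamma_i(\cdot,V_iv)\|&\le C^k\big(\|B(\cdot,v)\|+\sigma\|v\|_2\big).
\end{align*}
\end{itemize}
\end{proposition}

\begin{proof}
Take $Q$, $s$ and $\ell$ from Lemma \ref{annih}. We begin by choosing a circle on which $|Q|$ varies moderately. If $\zeta_1,\dots,\zeta_s$ are the roots of $Q$, then
$$\log\frac{\max_{|z|=e^t}|Q|}{\min_{|z|=e^t}|Q|}\le\sum_{i=1}^s\log\coth\frac{\big|t-\log|\zeta_i|\big|}2.$$
Each term has integral $\pi^2/2<5$ over $t\in\mathbb R$, so the sum is at most $5s$ for some $t\in[0,1]$. Put $\rho=e^{t/\ell}$ and $\Pi(z)=Q(\rho^\ell z^\ell)$. Then $\rho^n\le e^{2\lambda s}\le C^k$ and
\begin{equation}\label{flat}
\max_\T|\Pi|\le e^{5s}\min_\T|\Pi|.
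\end{equation}
The polynomial $\Pi$ has $s\ell$ simple non-zero roots $w$, none of them on $\T$.

Define $\tilde L(f)=L(f(z/\rho))$, so that $B(u,v)=\tilde L(U_1u\cdot V_1v)$. Integral means of a polynomial increase with the radius, so \eqref{ann} and \eqref{flat} give
$$|\tilde L(\Pi q)|\le Ck\,\sigma\|\Pi\|_\infty\|q\|_1\le C^k\sigma\|\Pi q\|_1,\qquad q\in\Pol_{N-s\ell}.$$
By the Hahn--Banach theorem there is a $\psi$ with $\|\psi\|_\infty\le C^k\sigma$ such that $\tilde L(f)=\oint\psi f$ for all $f\in\Pol_N$ that vanish at the roots of $\Pi$. Hence there are numbers $c_w$ with
$$\tilde L(f)=\oint\psi f+\sum_wc_wf(w),\qquad f\in\Pol_N.$$
Introduce the Hankel forms of finite rank
$$\Delta_1(f,g)=\sum_{|w|<1}c_wf(w)g(w),\qquad\Delta_2(f,g)=\sum_{|w|>1}c_ww^{N-1}f(1/w)g(1/w),$$
and put $B'=[\Delta_1,\Delta_2]_\rho$. Then $(B-B')(u,v)=\oint\psi\,U_1u\,V_1v$, so
\begin{equation}\label{BB}
\|B-B'\|\le C^k\sigma.
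\end{equation}

Next we recover $\Delta_1$ and $\Delta_2$ from $B'$ by interpolation. Given $f=(f_1,f_2)\in H^2\oplus H^2$, let
$$p_1=\Pi\,P_-(f_1/\Pi)=\sum_{|w|<1}\frac{f_1(w)\,\Pi(z)}{\Pi'(w)(z-w)}.$$
This polynomial lies in $\Pol_{s\ell}\subset\Pol_m$. It agrees with $f_1$ at the roots of $\Pi$ inside $\T$ and vanishes at those outside, and $\|p_1\|_2\le e^{5s}\|f_1\|_2$ by \eqref{flat}. Define $p_2$ in the same way from $f_2$ and the polynomial $z^{s\ell}\Pi(1/z)$. Let $u=I_mf\in\Pol_m$ be given by
$$u(\rho z)=p_1(z)+z^{m-1}p_2(1/z).$$
The linear map $I_m$ has norm at most $2e^{5s}$, and $U_iI_mf$ agrees with $f_i$ at all points that occur in the definition of $\Delta_i$. Construct $I_n$ likewise. The form $\Delta=\Delta_1\oplus\Delta_2$ on $H^2\oplus H^2$ then satisfies
\begin{gather*}
\Delta(f,g)=B'(I_mf,I_ng),\\
\Delta((U_1u,U_2u),g)=B'(u,I_ng),\qquad\Delta(f,(V_1v,V_2v))=B'(I_mf,v).
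\end{gather*}
By \eqref{BB}, the last two identities give ($ii$) with $\Delta_i$ in place of $\Gamma_i$, and the first gives
$$\tau:=\sigma_{k+1}(\Delta)\le4e^{10s}\sigma_{k+1}(B')\le C^k\sigma.$$

Finally, let $k_i$ be the number of singular values of $\Delta_i$ that exceed $\tau$. Then $k_1+k_2\le k$. The AAK theorem provides Hankel forms $\Gamma_i$ of rank at most $k_i$ with $\|\Gamma_i-\Delta_i\|\le\tau$. Replacing $\Delta_i$ by $\Gamma_i$ preserves both \eqref{BB} and ($ii$), with a larger $C$.
\end{proof}

Let $X$ be a closest point to $B$ in $\Rk_k$. The matrix $[\Gamma_1,\Gamma_2]_\rho$ belongs to $\Hk_k$, and its difference from $X$ has rank at most $2k$. From ($i$), \eqref{rk} and \eqref{EY} we therefore get
\begin{equation}\label{eb}
\dist(X,\Hk_k)\le C^k\sigma_{k+1}(B),\qquad\dist(B,\Hk_k)\le C^k\dist(B,\Rk_k).
\end{equation}
These inequalities hold for all $B\in\Hk$, being trivial when $\sigma_{k+1}(B)=0$.

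\section{Uniform non-tangentiality}\label{nt}

The bounds \eqref{eb} show that good approximations exist, but not that the algorithm moves towards them. For that, the residual $E=B-X$ must have a substantial component in $\Hk$. The identity $\langle B,E\rangle=\|E\|_F^2$ shows that this component is non-zero, but gives no useful bound when $B$ is much larger than $E$. We shall replace $B$ by a Hankel matrix of size comparable to $E$ that has almost the same scalar product with $E$.

The next lemma does this for Hankel forms. We subtract an AAK approximant and then add a quadratic correction. The correction is suggested by the linear fractional parametrizations of classical interpolation theory, and it leads to the exact identity \eqref{ricc}.

\begin{lemma}\label{remove}
Let $\Gamma$ be a Hankel form of rank at most $k$, and let $\sigma>0$ and $M\ge2$. Put $\|f\|_*=\|f\|_2+\sigma^{-1}\|\Gamma(f,\cdot)\|$. There is a Hankel form $D$ with $\rank D\le2\rank\Gamma$ such that
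$$\|\Gamma-D\|\le2M^k\sigma\qquad\text{and}\qquad|D(f,g)|\le\frac{3\sigma}{M-1}\|f\|_*\|g\|_*,\quad f,g\in H^2.$$
\end{lemma}

\begin{proof}
For some $\tau\in\{\sigma,M\sigma,\dots,M^k\sigma\}$, the interval $(\tau,M\tau)$ contains no singular value of $\Gamma$. Let $r$ be the number of singular values that exceed $\tau$. If $r=0$, take $D=0$. Otherwise the AAK theorem gives a Hankel form $\Gamma_0$ of rank at most $r$ with $\|\Gamma-\Gamma_0\|\le\tau$. Then $\sigma_r(\Gamma_0)\ge(M-1)\tau$. By Nehari's theorem, $\Gamma-\Gamma_0$ has a symbol $\psi$ with $\|\psi\|_\infty\le\tau$.

By Beurling's theorem, the kernel of $\Gamma_0$ is a space $\theta H^2$ of codimension $r$. A symbol of $\Gamma_0$ therefore has the form $q\bar\theta$ with $q\in H^\infty$. With distances taken in $H^2$,
\begin{equation}\label{below}
\dist(qf,\theta H^2)=\|\Gamma_0(f,\cdot)\|\ge(M-1)\tau\,\dist(f,\theta H^2).
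\end{equation}
So multiplication by $q$ is invertible on the finite dimensional space $H^2/\theta H^2$. Sarason's theorem, applied to the inverse, gives $b,c\in H^\infty$ with
$$bq=1+\theta c,\qquad\|b\|_\infty\le\frac1{(M-1)\tau}.$$
Define $D$ by letting $\Gamma-D$ have the symbol $\psi+\theta b\psi^2$. Then $\|\Gamma-D\|\le2\tau\le2M^k\sigma$.

The function $\phi=q\bar\theta+\psi$ is a symbol of $\Gamma$. For $f,g\in H^2$ put
$$F=\theta\psi f=\theta\phi f-qf,\qquad G=(\bar\theta+b\psi)g=b\phi g-cg,$$
so that $(\Gamma-D)(f,g)=\oint FG$. Since $\oint P_+F\,P_+G=\oint P_-F\,P_-G=0$, we have
$$\oint FG=\oint F\,P_+G+\oint G\,P_+F.$$
The terms $qf$ and $cg$ lie in $H^2$ and contribute nothing when paired with $P_+G$ and $P_+F$. The right hand side thus equals $\Gamma(f,\theta P_+G)+\Gamma(bP_+F,g)$, and hence
\begin{equation}\label{ricc}
D(f,g)=\Gamma(f,\,g-\theta P_+G)-\Gamma(bP_+F,\,g).
\end{equation}
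This proves the bound on the rank.

The map $g\mapsto\theta P_+(\bar\theta g)$ is the orthogonal projection onto $\theta H^2$. By \eqref{below} and $\tau\ge\sigma$,
\begin{align*}
\|g-\theta P_+G\|_2&\le\dist(g,\theta H^2)+\|b\psi g\|_2\\
&\le\frac{\|\Gamma(g,\cdot)\|+\tau\|g\|_2}{(M-1)\tau}+\frac{\|g\|_2}{M-1}\le\frac{2\|g\|_*}{M-1}.
\end{align*}
Moreover $\|bP_+F\|_2\le\|f\|_2/(M-1)$. Insert these two bounds in \eqref{ricc}, and use $\|\Gamma(f,\cdot)\|\le\sigma\|f\|_*$ and $\|\Gamma(\cdot,g)\|\le\sigma\|g\|_*$.
\end{proof}

We can now prove the geometric fact behind the main theorem. In the language of \cite{NR}, it is a global and uniform form of separable intersection.

\begin{theorem}\label{angle}
Let $B\in\Hk$ and let $X$ be any closest point to $B$ in $\Rk_k$. Then
$$\|\pi_\Hk(B-X)\|_F\ge C^{-k^2}\|B-X\|_F.$$
\end{theorem}

\begin{proof}
Put $E=B-X$ and $\sigma=\|E\|$, which we may assume to be positive. Let $P$ and $P'$ be the orthogonal projections onto the ranges of $E$ and $E^*$. By \eqref{EY}, $PB=BP'=E$. Consider unit vectors $u,v$ with $P\bar u=\bar u$ and $P'v=v$. They satisfy $\|B(u,\cdot)\|\le\sigma$ and $\|B(\cdot,v)\|\le\sigma$.

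Take $\rho,\Gamma_1,\Gamma_2$ from Proposition \ref{corners}. By part ($ii$) there is a constant $K_0=C^k$ such that, for all such $u$ and $v$,
$$\|U_iu\|_*\le K_0,\qquad\|V_iv\|_*\le K_0,$$
where $\|\cdot\|_*$ is the norm of Lemma \ref{remove} for $\Gamma_i$ and $\sigma$. Apply that lemma to $\Gamma_1$ and $\Gamma_2$ with $M=1+24kK_0^2$. Call the resulting forms $D_1,D_2$, and put $D=[D_1,D_2]_\rho$. Then $D$ is a Hankel matrix of rank at most $2k$, and
$$|D(u,v)|\le\frac{6\sigma K_0^2}{M-1}=\frac{\sigma}{4k}.$$
In other words $\|PDP'\|\le\sigma/(4k)$, so \eqref{rk} gives
$$|\langle D,E\rangle|=|\langle PDP',E\rangle|\le\tfrac12\sigma^2\le\tfrac12\|E\|_F^2.$$
The Hankel matrix $G=B-D$ therefore satisfies $\langle G,E\rangle\ge\frac12\|E\|_F^2$. On the other hand,
$$\|G\|\le\|B-[\Gamma_1,\Gamma_2]_\rho\|+\|[\Gamma_1-D_1,\Gamma_2-D_2]_\rho\|\le C^k\sigma+4\rho^{2n}M^k\sigma\le C^{k^2}\sigma.$$
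Since $G-E=X-D$ has rank at most $3k$, it follows from \eqref{rk} that $\|G\|_F\le C^{k^2}\|E\|_F$. Thus
$$\tfrac12\|E\|_F^2\le\langle G,E\rangle=\langle G,\pi_\Hk(E)\rangle\le C^{k^2}\|E\|_F\|\pi_\Hk(E)\|_F.\qedhere$$
\end{proof}

To compare the limit with $B_{opt}$ we also need a statement about tangent spaces. Recall that $\Rk_k$ is a smooth manifold near each matrix of rank exactly $k$.

\begin{proposition}\label{tangent}
Let $A\in\Hk$ have rank $k$, let $T$ be the tangent space of $\Rk_k$ at $A$, and put $T_0=T\cap\Hk$.
\begin{itemize}
\item[($i$)] $\dist(G,T_0)\le C^k\dist(G,T)$ for all $G\in\Hk$.
\item[($ii$)] If $A$ is a closest point to $B$ in $\Hk_k$, then $B-A\perp T_0$.
\end{itemize}
\end{proposition}

\begin{proof}
As $t\to0^+$ we have $\dist(A+tG,\Rk_k)\le t\dist(G,T)+O(t^2)$. By \eqref{eb} there are $A_t\in\Hk_k$ with
$$\Big\|G-\frac{A_t-A}t\Big\|_F\le C^k\dist(G,T)+O(t).$$
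The quotients $(A_t-A)/t$ are bounded and their cluster points lie in $T_0$, which proves ($i$). If $G\in T_0$, then $A_t=A+tG+O(t^2)$, and $\|B-A_t\|_F\ge\|B-A\|_F$ implies $\langle B-A,G\rangle\le0$. The same applies to $-G$, which proves ($ii$).
\end{proof}

\section{Alternating projections}\label{ap}

The following is the full version of Theorem \ref{tintro}; note that $\sigma_{k+1}(B)\le\|B-B_{opt}\|_F$. The assumption $B\in\Hk$ is no restriction, since a general matrix $B$ has the same closest points in $\Hk_k$ as $\pi_\Hk(B)$. Reversing the order of the columns gives the same theorem for Toeplitz matrices.

\begin{theorem}\label{main}
For each $\lambda\ge1$ there is a constant $C$ with the following property. Let $1\le k<m\le n\le\lambda m$ and $K=C^{k^2}$. Let $B\in\Hk\setminus\Rk_k$ have singular values $\sigma_i$, and let $B_{opt}$ be any closest point to $B$ in $\Hk_k$. Then every sequence \eqref{iter} converges to some $B_\infty\in\Hk_k$, and
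\begin{itemize}
\item[($i$)] $\|B_\infty-B_j\|_F\le K(1-1/K)^j\,\sigma_{k+1}$ for all $j\ge1$,
\item[($ii$)] $\|B-B_\infty\|\le K\sigma_{k+1}$ and $\|B-B_\infty\|_F^2\le\sum_{i>k}\sigma_i^2+K\sigma_{k+1}^2$,
\item[($iii$)] $\|B_\infty-B_{opt}\|_F\le K\sigma_{k+1}^2/\sigma_k$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_{k+1}$, $E_j=B_j-X_j$ and $e_j=\|E_j\|_F$, and let $\delta=C^{-k^2}$ be the constant of Theorem \ref{angle}. We have
\begin{equation}\label{step}
B_{j+1}=B_j-\pi_\Hk(E_j).
\end{equation}
Since $X_j\in\Rk_k$, it follows that
$$e_{j+1}^2\le\|B_{j+1}-X_j\|_F^2=e_j^2-\|\pi_\Hk(E_j)\|_F^2\le(1-\delta^2)e_j^2.$$
For the first step, \eqref{eb} gives in addition
$$e_1\le\|B_1-X_0\|_F=\dist(X_0,\Hk)\le C^k\sigma.$$
Thus $\|B_{j+1}-B_j\|_F\le e_j\le C^k\sigma(1-\delta^2/2)^{j-1}$ for $j\ge1$. Hence $(B_j)$ and $(X_j)$ have a common limit $B_\infty$, which lies in $\Hk_k$ because both sets are closed. Summing the geometric series proves ($i$), as well as
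\begin{equation}\label{sums}
\sup_{j\ge0}\|X_j-X_0\|_F\le C^{k^2}\sigma,\qquad\sum_{j\ge0}\|E_j\|\le\sigma+\sum_{j\ge1}e_j\le C^{k^2}\sigma.
\end{equation}
In particular $\|B_\infty-X_0\|_F\le C^{k^2}\sigma$, which gives the first part of ($ii$). For any $Y\in\Rk_k$, expanding the square and using \eqref{rk} yields
\begin{equation}\label{expand}
\Big|\,\|B-Y\|_F^2-e_0^2-\|Y-X_0\|_F^2\Big|\le2\sqrt{2k}\,\sigma\|Y-X_0\|_F.
\end{equation}
With $Y=B_\infty$ this gives the second part of ($ii$), since $e_0^2=\sum_{i>k}\sigma_i^2$.

It remains to prove ($iii$). Put $A=B_{opt}$ and $Z=B_\infty-A$. By ($ii$) and the optimality of $A$ we have $\|B-A\|_F^2\le e_0^2+C^{k^2}\sigma^2$. Then \eqref{expand} with $Y=A$ shows that $\|A-X_0\|_F\le C^{k^2}\sigma$. By \eqref{sums} we can thus fix $K_1=C^{k^2}$ so that
$$\|A-X_j\|_F\le K_1\sigma\ \ (j\ge0),\qquad\|Z\|_F\le K_1\sigma,\qquad\sum_{j\ge0}\|E_j\|\le K_1\sigma.$$
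If $\sigma_k\le4K_1\sigma$, then $\|Z\|_F\le4K_1^2\sigma^2/\sigma_k$ and we are done. Otherwise $A$ has rank $k$, because
$$\gamma:=\sigma_k(A)\ge\sigma_k(X_0)-K_1\sigma\ge\tfrac34\sigma_k\ge3K_1\sigma.$$
Let $T$ and $T_0$ be as in Proposition \ref{tangent}, with orthogonal projections $P_T$ and $P_{T_0}$. If $P$ and $P'$ now denote the projections onto the ranges of $A$ and $A^*$, then $P_TY=PY+(I-P)YP'$. We estimate the components of $Z$ across and along $T_0$ separately.

Write $B_\infty=A+Z$ in block form with respect to $P$ and $P'$. The block $A_{11}+Z_{11}$ has an inverse of norm at most $2/\gamma$. Since $\rank B_\infty\le k$, its Schur complement vanishes, that is, $Z_{22}=Z_{21}(A_{11}+Z_{11})^{-1}Z_{12}$. As $Z\in\Hk$, Proposition \ref{tangent} ($i$) gives
$$\dist(Z,T_0)\le C^k\|Z_{22}\|_F\le2C^kK_1^2\sigma^2/\gamma.$$

By Proposition \ref{tangent} ($ii$), \eqref{step} and $T_0\subset\Hk$,
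$$P_{T_0}Z=P_{T_0}(B_\infty-B)=-\sum_{j\ge0}P_{T_0}E_j.$$
From \eqref{EY} we get
$$\gamma\|PE_j\|_F\le\|A^*E_j\|_F=\|(A-X_j)^*E_j\|_F\le K_1\sigma\|E_j\|,$$
and the same bound holds for $\gamma\|E_jP'\|_F$. Hence $\|P_{T_0}E_j\|_F\le\|P_TE_j\|_F\le2K_1\sigma\|E_j\|/\gamma$, and so $\|P_{T_0}Z\|_F\le2K_1^2\sigma^2/\gamma$. Adding the two components proves ($iii$).
\end{proof}

\section{Denoising and the dependence on the rank; examples}\label{examples}

We first return to the setting of Section \ref{case}.

\begin{proof}[Proof of Proposition \ref{denoise}]
For every $A\in\Rk_k$ we have $\sigma_{k+1}(B)\le\|B-A\|$. Theorem \ref{main} ($ii$) and \eqref{rk} therefore give the deterministic bound
$$\|B_\infty-A\|_F\le C^{k^2}\|B-A\|,$$
which also holds when $B\in\Rk_k$. Take $A=H(g)$, so that $B-A=\eta H(\xi)$. Now $H(\xi)$ is a submatrix of the $N\times N$ matrix $(\xi_{(i+j)\bmod N})$, whose singular values are the moduli of the discrete Fourier transform of $\xi$. Their squares are independent exponential variables with mean $N$, so $\mathbb E\|H(\xi)\|^2\le N(1+\log N)$. The result follows since $mn\ge N^2/(4\lambda)$.
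\end{proof}

We next show that the constant in Theorem \ref{angle} cannot be polynomial in $k$.

\begin{proposition}\label{lower}
For every large $n$ there are $k\in\{1,\dots,n-1\}$ and a real invertible $n\times n$ Hankel matrix $B$ whose closest point $X$ in $\Rk_k$ satisfies
$$\|\pi_\Hk(B-X)\|_F\le8n^{7/2}2^{-n/2}\|B-X\|_F.$$
Consequently, the best constant in Theorem \ref{angle} is below $2^{-k/3}$ for infinitely many $k$.
\end{proposition}

\begin{proof}
The polynomials $p_j=(1+z)^{n-1-j}(1-z)^j$, $0\le j<n$, form a basis of $\Pol_n$. The product $p_ip_j$ depends only on $i+j$, and these $2n-1$ products form a basis of $\Pol_{2n-1}$. Let $L(p_ip_j)$ be $1$ if $i+j=n-1$ and $0$ otherwise. The Hankel matrix $B$ of $L$ is real, symmetric and invertible. With the notation $Y[z,w]=\sum Y_{ij}z^iw^j$, its inverse $W$ is given by
$$W[z,w]=\sum_{j=0}^{n-1}p_j(z)p_{n-1-j}(w).$$
Since $W[1,-1]=4^{n-1}$, we have $\|W\|\ge4^{n-1}/n$. If $z,w\in\T$ both lie in the closed right half plane, or both in the closed left half plane, then every term of the sum has modulus at most $2^{3(n-1)/2}$. Rescale $B$ so that $\|W\|=1$. For such $z,w$ we then have
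$$|W[z,w]|\le\epsilon:=n^22^{-(n-1)/2}.$$

Let $\Omega$ be the set of $2n$-th roots of unity, and let $\Phi$ be the isometry with entries $z^j/\sqrt{2n}$, where $z\in\Omega$ and $0\le j<n$. The matrix $\hat Y=\Phi Y\Phi^*$ has entries $Y[z,\bar w]/(2n)$. Let $S$ be the diagonal matrix with entry $1$ where $\re z\ge0$ and $-1$ elsewhere. The above bound shows that
$$\|S\hat WS+\hat W\|_F\le2\epsilon.$$

Choose an interval $(\alpha,\beta)\subset(1/2,1)$ of length $1/(2n)$ that contains no singular value of $W$. Let $\varphi$ be the odd continuous function that vanishes on $[0,\alpha]$, is affine on $[\alpha,\beta]$ and equals $1/x$ for $x\ge\beta$. Let $k<n$ be the number of singular values of $W$ in $[0,\alpha]$. Then $E=\varphi(W)$ equals $B-X$, where $X$ is the closest point to $B$ in $\Rk_k$, and $\|E\|_F\ge1$.

The function $\varphi$ is $4n$-Lipschitz, and hence also $4n$-Lipschitz on Hermitian matrices in the Frobenius norm. Therefore
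$$\|S\hat ES+\hat E\|_F=\|\varphi(S\hat WS)-\varphi(-\hat W)\|_F\le8n\epsilon.$$
The entry of $S\hat ES+\hat E$ at $(z,\bar z)$ is $E[z,z]/n$. The coefficients of the polynomial $E[z,z]$ are the antidiagonal sums of $E$, so Parseval's formula gives
$$\|\pi_\Hk(E)\|_F^2\le\frac1{2n}\sum_{z\in\Omega}|E[z,z]|^2\le\frac n2(8n\epsilon)^2.$$
This is the desired inequality. For large $n$ it shows that $E\notin\Hk$, so $k\ge1$. Finally, Theorem \ref{angle} forces $k\to\infty$ as $n\to\infty$, and the last assertion follows because $k<n$.
\end{proof}

\section{Summary and open problems}

For bounded aspect ratio, the Hankel matrices and the matrices of rank at most $k$ meet at an angle that is bounded below in terms of $k$ alone. As a result, Cadzow's algorithm converges linearly from every starting point, and its limit is optimal up to a factor that depends neither on the data nor on the size of the problem.

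The dependence on $k$ is not settled, and our constant is far too large for numerical use. Theorem \ref{angle} bounds the angle below by $C^{-k^2}$, while Proposition \ref{lower} only rules out subexponential bounds. That proposition also concerns a single step. It leaves open whether the total number of iterations, or the constant in Theorem \ref{main} ($ii$), is polynomial in $k$. Another question is whether the theorem holds for block Hankel matrices, which arise for systems with several inputs and outputs. The four classical theorems of Section \ref{prel} have operator valued versions, but our proof of Lemma \ref{annih} is scalar.

\end{document}
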